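# A priori bounds for the dynamic fractional $\Phi^4$ model by induction on scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the a priori bound of Esquivel and Weber for the dynamic fractional $\Phi^4$ model on $\mathbb T^3$, for all subcritical $s\in(3/4,1)$. We show that a bound on the whole modelled distribution at one length scale implies the same bound at twice that scale, and we iterate. The proof uses no multilevel Schauder theorem, blow-up argument or absorption lemma. Its algebraic part consists of two inductions on trees and the factorisation of a difference of cubes.

## 1. Introduction

We consider the singular stochastic PDE
$$
\mathscr L\varphi:=(\partial_t+(-\Delta)^s)\varphi=-\varphi^3+\xi\qquad\text{on }\mathbb R^+\times\mathbb T^3, \tag{1.1}
$$
where $\xi$ is space-time white noise and $s\in(3/4,1)$. In this range the equation is subcritical, and it can be interpreted in Hairer's theory of regularity structures [Hai14]. The definitions are recalled in Section 2. Our aim is a short proof of the following deterministic estimate, which is the main result of [EW24].

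**Theorem 1.1.** *Let $s\in(3/4,1)$ and $\gamma\in(3-2s,2s)$, and let $\kappa>0$ be small enough. Let $(\Pi,\Gamma)$ be a periodic weakly admissible model (Definition 2.2), let $\Phi\in\mathcal D^\gamma$ be a periodic solution (Definition 2.4), and let $v$ be its coefficient at $\mathbf 1$. Then for all $t\in(0,1)$,*
$$
\sup_{(t^{2s},1]\times\mathbb R^3}|v|\lesssim\max\Big\{t^{-s},\ \max_{\tau\in\mathcal V_{0,2s}}[\Pi;\tau]_K^{q(\tau)},\ \max_{\substack{\tau\in\mathcal V_{0,\gamma}\\ k\in\{0,e_1,e_2,e_3\}}}[\Gamma\mathcal I\tau;\boldsymbol X^k]_K^{q(\tau)},\ \max_{\tau\in\mathcal V_{0,\gamma}}[\Pi;\mathcal I\tau]_\infty^{q(\tau)}\Big\}. \tag{1.2}
$$
*Here $K=[0,1]\times\{|x_{1:3}|\le4\}$,*
$$
q(\tau)=\frac{2s}{\mathfrak l(\tau)(4s-3-2\kappa)},
$$
*$\mathfrak l(\tau)$ is the number of noises in $\tau$, and the implicit constant depends only on $s$ and $\gamma$.*

The statement is slightly stronger than [EW24, Theorem 1.1]. The model need not be smooth, and the last seminorm,
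$$
[\Pi;\mathcal I\tau]_\infty:=\sup_{x\in(0,1]^4}\ \sup_{y\in(0,1]\times\mathbb R^3}\frac{|(\Pi_x\mathcal I\tau)(y)|}{(1+d(x,y))^{\gamma}},
$$
replaces the unweighted supremum used there. The weight allows for the linear growth produced by recentering.

The displayed exponent in [EW24, (1.2)] has $4-3s$ in place of $4s-3$. This is a misprint: the proof there gives $q(\tau)$, see [EW24, (4.3) and Lemma 4.15]. Remark 4.7 below shows that (1.2) is false with the printed exponent.

For $s=1$, bounds that are uniform in the initial condition go back to [MW17]. The approach through the maximum principle is due to [MW20], and it was extended to the full subcritical regime in [CMW23]. For $s<1$, estimates of this kind were obtained in [EW24] and, by the flow equation method, in [DGR23].

The proof in [EW24] starts from the supremum norm of $v$ and derives from it a bound on the high-regularity seminorms of $\Phi$. These seminorms appear on both sides of the estimates, so they have to be tracked linearly and then absorbed. This calls for explicit change-of-base-point formulas for the coefficients of $\Phi$, a localised multilevel Schauder estimate proved by Simon's blow-up method [Sim97, SS24], and absorption lemmas for seminorms of germs.

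We put the high-regularity seminorms into an induction hypothesis instead. Suppose that, in the units of a length scale $\lambda$, the remainder of $\Phi$ has $\mathcal D^\gamma$-norm at most $1$. Then every nonlinear expression in $\Phi$ is bounded by a constant, and its precise form is irrelevant. To pass to the scale $2\lambda$ it suffices to improve the bound by a fixed factor. At very short distances the improvement comes from Duhamel's formula. At the remaining distances it comes from the damping, which makes the remainder small after a fixed waiting time. The induction starts at an arbitrarily small scale, where the hypothesis holds simply because $\Phi\in\mathcal D^\gamma$. The waiting times form a geometric series.

The closest earlier argument is that of Chevyrev and Gubinelli [CG25], to whom we owe the idea of rescaling the equation so that the noise becomes small. They obtain space-time local bounds for a large class of equations with the classical heat operator. They iterate a bound on the supremum norm, and their small-noise step uses refined reconstruction and multilevel Schauder estimates. Their argument relies on locality, and they list its extension to (1.1) as an open problem.

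Several other ingredients are also known. The proof of reconstruction in Lemma 4.4 follows [OW19, MW20]. Lemma 3.1 is one step of the classical approximation scheme for Schauder estimates, versions of which are used for germs in the same two papers. Lemma 3.2 is a simple form of the maximum principle of [MW20, EW24]. Lemmas 2.1 and 2.5 are the elementary part of [EW24, Section 2]. We prove all of these. The only quantitative result we quote is the heat kernel bound (1.5).

### 1.1. Notation

We write $x=(x_0,x_{1:3})\in\mathbb R\times\mathbb R^3$ and $rx=(r^{2s}x_0,rx_{1:3})$. The spatial unit vectors are $e_1,e_2,e_3$. Set
$$
d(x,y)=\max\{|x_0-y_0|^{1/(2s)},|x_{1:3}-y_{1:3}|\},\qquad B_r(x)=\{y:d(x,y)\le r,\ y_0\le x_0\},
$$
and $B_r=B_r(0)$, $S_a=(a,1]\times\mathbb R^3$, $\phi_x^r(y)=r^{-3-2s}\phi(r^{-1}(y-x))$. Constants implicit in $\lesssim$ depend only on $s$ and $\gamma$.

Fix a smooth probability density $\omega$ supported in the interior of $B_{1/2}$. Let $\psi$ be the density of $\sum_{n\ge0}2^{-n}Z_n$, where the $Z_n$ are independent with density $\omega$. Then $\psi$ is smooth and supported in the interior of $B_1$. Splitting off the term $n=0$ shows that the averages $(f)_r(x):=\langle f,\psi_x^r\rangle$ satisfy
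$$
(f)_r(x)=\int (f)_{r/2}(y)\,\omega_x^r(y)\,dy. \tag{1.3}
$$

**Fractional Laplacian.** For smooth $f$ growing at most like $|y|^\gamma$,
$$
(-\Delta)^sf(y)=c_s\int_{\mathbb R^3}\frac{2f(y)-f(y+z)-f(y-z)}{|z|^{3+2s}}\,dz,\qquad c_s>0. \tag{1.4}
$$
This vanishes on affine functions and is non-negative at a global maximum. On continuous functions with this growth, and on periodic distributions, $\mathscr L$ is defined by duality.

The kernel $p_t$ of $e^{-t(-\Delta)^s}$ is a probability density. For $k\le2$ it satisfies
$$
|\nabla^kp_t(y)|\lesssim t\,(t^{1/(2s)}+|y|)^{-3-2s-k},\qquad |\partial_tp_t(y)|\lesssim(t^{1/(2s)}+|y|)^{-3-2s}. \tag{1.5}
$$
For the first bound see [CZ16, Section 2]. The second follows from it, since by scaling $2st\,\partial_tp_t=-3p_t-y\cdot\nabla p_t$.

## 2. Modelled Solution

This section recalls the setting of [EW24], restricted to the trees that occur in a solution, and derives the equation for the remainder.

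### 2.1. The regularity structure

Trees are formal symbols built from $\Xi,\boldsymbol X_1,\boldsymbol X_2,\boldsymbol X_3$ by an integration map $\mathcal I$ and a commutative, associative product with unit $\mathbf 1$. The homogeneity is additive under products, and
$$
|\Xi|=-s-\tfrac32-\kappa,\qquad|\boldsymbol X_j|=1,\qquad|\mathcal I\tau|=|\tau|+2s.
$$
Set
$$
\alpha:=|\mathcal I\Xi|=s-\tfrac32-\kappa,\qquad\theta:=s+\alpha=\tfrac12(4s-3-2\kappa).
$$
We take $\kappa$ so small that $\gamma+2\alpha>0$. Since $\gamma<2s$, this implies $\theta>0$.

Let $\mathcal U$ and $\mathcal F$ be the smallest sets of trees such that:

- $\mathbf 1,\boldsymbol X_1,\boldsymbol X_2,\boldsymbol X_3\in\mathcal U$ and $\Xi\in\mathcal F$;
- $\sigma_1\sigma_2\sigma_3\in\mathcal F$ whenever $\sigma_1,\sigma_2,\sigma_3\in\mathcal U$;
- $\mathcal I\tau\in\mathcal U$ whenever $\tau\in\mathcal F$ and $|\mathcal I\tau|<\gamma$.

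In particular $\mathcal U\subset\mathcal F$. By induction, every tree in $\mathcal U$ has homogeneity at least $\alpha$, and $|\mathcal I(\sigma_1\sigma_2\sigma_3)|\ge\max_i|\sigma_i|+2\theta$. Hence both sets are finite. For small $\kappa$, the only trees in $\mathcal F$ of homogeneity $0$ or $1$ are monomials. Put
$$
\eta:=\min\big(\{\gamma-1,\ \gamma+2\alpha\}\cup\{|\tau|:\tau\in\mathcal F,\ |\tau|>0\}\big)>0.
$$
As $\kappa\downarrow0$, the sets $\mathcal U,\mathcal F$ eventually stop changing and $\theta,\eta$ stay away from zero. Our constants are therefore uniform in small $\kappa$.

Let $\mathcal U_-$ consist of the trees in $\mathcal U$ of negative homogeneity, and $\mathcal F_-$ of the trees in $\mathcal F$ of homogeneity below $-2s$. Their complements are $\mathcal U_+$ and $\mathcal F_+$. The sets in Theorem 1.1 are
$$
\mathcal V_{0,\beta}=\{\tau\in\mathcal F:0<|\mathcal I\tau|<\beta\}.
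$$
They are contained in the sets of the same name in [EW24], and their trees carry no edge decorations.

We write $\langle\cdot\rangle$ for the linear span. For $a\in\langle\mathcal F\rangle$, $a_\tau$ is the coefficient of $\tau$, $a^\circ$ is the non-polynomial part, and $\mathcal Q_{<\beta}a$ is the part of homogeneity less than $\beta$. Similar notation is used for other ranges of homogeneities.

An element $\Gamma$ of the structure group fixes $\Xi$ and $\mathbf 1$, sends $\boldsymbol X_j$ to $\boldsymbol X_j$ plus a multiple of $\mathbf 1$, and satisfies
$$
\Gamma(\sigma_1\sigma_2\sigma_3)=\Gamma\sigma_1\,\Gamma\sigma_2\,\Gamma\sigma_3,\qquad\Gamma\mathcal I\tau=\mathcal I\Gamma\tau+\sum_{|k|<|\mathcal I\tau|}c_k(\tau)\boldsymbol X^k \tag{2.1}
$$
for some real numbers $c_k(\tau)$. In particular $\Gamma-\mathrm{Id}$ strictly lowers homogeneity.

**Lemma 2.1.** *Every $\Gamma$ fixes the trees in $\mathcal U_-\cup\mathcal F_-$ and preserves $\langle\mathcal U_+\rangle$ and $\langle\mathcal F_+\rangle$. If $\sigma_i\in\mathcal U$ and $\sigma_1\sigma_2\sigma_3\in\mathcal F_-$, then all $\sigma_i$ lie in $\mathcal U_-$.*

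**Proof.** A product $\sigma_1\sigma_2\sigma_3$ with a factor in $\mathcal U_+$ has homogeneity at least $2\alpha>-2s$. This proves the last assertion.

For the first, we use induction along the construction of the trees. By (2.1) the claim passes from $\tau$ to $\mathcal I\tau$. If all three factors of a product lie in $\mathcal U_-$, the product is fixed. Otherwise one factor is mapped into $\langle\mathcal U_+\rangle$, so the product is mapped into $\langle\mathcal F_+\rangle$. $\square$

### 2.2. Weakly admissible model

A model consists of linear maps $\Pi_x$ from trees to distributions, and of elements $\Gamma_{xy}$ of the structure group, with $\Pi_x=\Pi_y\Gamma_{yx}$ and $\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$. For every compact $K$ the following seminorms are required to be finite:
$$
[\Pi;\tau]_K=\sup_{\phi}\sup_{B_r(x)\subset K}\frac{|\langle\Pi_x\tau,\phi_x^r\rangle|}{r^{|\tau|}},\qquad[\Gamma\tau;\sigma]_K=\sup_{\substack{x,y\in K\\y_0\le x_0}}\frac{|(\Gamma_{xy}\tau)_\sigma|}{d(x,y)^{|\tau|-|\sigma|}}.
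$$
Here $\phi$ ranges over smooth functions supported in the interior of $B_1$ with $C^3$-norm at most $1$. The model is *periodic* if it is invariant under simultaneous spatial translation of all its arguments by $\mathbb Z^3$.

**Definition 2.2.** A model is *weakly admissible* if $\Pi_x\boldsymbol X^k=(\cdot-x)^k$ and, for every $\mathcal I\tau\in\mathcal U$ and every $x$ with $0<x_0<1$, the identity $\mathscr L\Pi_x\mathcal I\tau=\Pi_x\tau$ holds in a neighbourhood of $x$.

In [EW24, Definition 2.11] this identity is global, but for some trees its right-hand side is multiplied by a spatial cutoff. That cutoff is taken to be $1$ on the unit ball, see the proof of Lemma 4.5 there. The unit ball contains a fundamental cell, so by periodicity that condition implies ours.

We fix a periodic weakly admissible model for which the right-hand side of (1.2) is finite, and record two identities. First,
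$$
(\Pi_xa)(y)=(\Gamma_{yx}a)_{\mathbf 1}\qquad\text{for }a\in\langle\mathcal U_+\rangle. \tag{2.2}
$$
Indeed, $(\Pi_xa)_r(y)=(\Pi_y\Gamma_{yx}a)_r(y)$ converges locally uniformly to the right-hand side as $r\to0$, because all trees in $\mathcal U_+$ other than $\mathbf 1$ have positive homogeneity. Second,
$$
\mathscr L\Pi_x\mathcal I\tau=\Pi_x\tau\quad\text{on }(0,1)\times\mathbb R^3,\qquad\text{for }\mathcal I\tau\in\mathcal U,\ x\in S_0. \tag{2.3}
$$
Indeed, by (2.1), $\Pi_x\mathcal I\tau$ differs from $\Pi_y\mathcal I\Gamma_{yx}\tau$ by an affine function of space. Near any point $y$ we therefore have $\mathscr L\Pi_x\mathcal I\tau=\Pi_y\Gamma_{yx}\tau=\Pi_x\tau$.

Let $M\ge1$ be the smallest number such that each seminorm in (1.2) associated with a tree $\tau$ is at most $M^{\mathfrak l(\tau)}$. Since $q(\tau)=s/(\theta\,\mathfrak l(\tau))$, the bound to be proved is
$$
\sup_{S_{t^{2s}}}|v|\lesssim\max\{t^{-s},M^{s/\theta}\}. \tag{2.4}
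$$

We measure elements of $\langle\mathcal F\rangle$ at scale $r$ by
$$
\|a\|_r:=\sum_{\tau}|a_\tau|\,M^{\mathfrak l(\tau)}r^{|\tau|}.
$$
This norm is submultiplicative, and $\|\mathcal Ia\|_r=r^{2s}\|a\|_r$. If $a$ involves only homogeneities in $[\beta,\beta']$, then
$$
h^{\beta'}\|a\|_r\le\|a\|_{hr}\le h^{\beta}\|a\|_r\qquad\text{for }h\le1.
$$
We use these three facts without further comment.

**Lemma 2.3.** *For $r\le1$ and $x,y\in S_0$,*
$$
\|\Gamma_{xy}a\|_r\lesssim\|a\|_r\qquad\text{if }a\in\langle\mathcal F\rangle,\ d(x,y)\le r, \tag{2.5}
$$
$$
|(\Pi_xa)(y)|\lesssim\big(1+d(x,y)/r\big)^\gamma\|a\|_r\qquad\text{if }a\in\langle\mathcal U_+\rangle, \tag{2.6}
$$
$$
|(\Pi_xa)_r(x)|\lesssim\|a\|_r\qquad\text{if }a\in\mathcal Q_{\le0}\langle\mathcal F_+\rangle,\ B_r(x)\subset S_0. \tag{2.7}
$$

**Proof.** By periodicity we may assume $x\in(0,1]^4$. Then every point of $S_0$ within distance $1$ of $x$ lies in $K$, and (2.7) follows from the definition of $M$.

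For (2.5), suppose first that $y_0\le x_0$. We have $\Gamma_{xy}\boldsymbol X_j=\boldsymbol X_j+(x_j-y_j)\mathbf 1$. By (2.1) and the definition of $M$,
$$
\|\Gamma_{xy}\mathcal I\tau\|_r\le r^{2s}\|\Gamma_{xy}\tau\|_r+4\|\mathcal I\tau\|_r.
$$
Induction and submultiplicativity give (2.5). The case $y_0>x_0$ follows from the finite Neumann series $\Gamma_{xy}=\sum_{n<\#\mathcal F}(\mathrm{Id}-\Gamma_{yx})^n$.

For (2.6), write $d=d(x,y)$. If $d\le1$, then (2.2) and (2.5) give $|(\Pi_xa)(y)|\lesssim\|a\|_{\max\{r,d\}}$. If $d>1$, the definition of $M$ gives $|(\Pi_xa)(y)|\lesssim d^\gamma\|a\|_1$. In both cases we conclude from $\|a\|_{r'}\le(r'/r)^\gamma\|a\|_r$ for $r'\ge r$. $\square$

### 2.3. Modelled solution

A tree-valued function $\Phi$ with homogeneities below $\gamma$ belongs to $\mathcal D^\gamma$ if, on each compact set, it is bounded and
$$
|(\Phi(x)-\Gamma_{xy}\Phi(y))_\tau|\le C\,d(x,y)^{\gamma-|\tau|}\qquad\text{for }y_0\le x_0.
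$$
The reconstruction $\mathcal Rf$ of a modelled distribution $f$ of positive order enters the notion of solution. We use only its characterising property [Hai14, Theorem 3.10], in the qualitative form
$$
(\mathcal Rf-\Pi_xf(x))_r(x)\to0\quad\text{as }r\to0,\text{ locally uniformly in }x. \tag{2.8}
$$

**Definition 2.4** ([EW24, (2.9) and (2.10)]). A periodic $\Phi\in\mathcal D^\gamma$ is a *solution* if
$$
\Phi=v\mathbf 1+v_{\boldsymbol X}\cdot\boldsymbol X+\mathcal Q_{<\gamma}\mathcal IF,\qquad F:=\Xi-\Phi^3,\qquad\mathscr L\mathcal R\Phi=\mathcal RF. \tag{2.9}
$$

Here $F$ is reconstructed as a modelled distribution of order $\gamma+2\alpha>0$. Truncating it at that order does not affect (2.8).

**Lemma 2.5.** *A solution takes values in $\langle\mathcal U\rangle$. For each non-polynomial $\tau\in\mathcal F$ there is a polynomial $P_\tau$, depending only on $\tau$, such that $F_\tau=P_\tau(v,v_{\boldsymbol X})$. It is constant if $\tau\in\mathcal F_-$. If $\Xi$ is replaced by $\varepsilon\Xi$ in the definition of $F$, then $F_\tau=\varepsilon^{\mathfrak l(\tau)}P_\tau(v,v_{\boldsymbol X})$.*

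**Proof.** We have $\Phi_{\mathcal I\tau}=F_\tau$ whenever $|\mathcal I\tau|<\gamma$. For $\tau\neq\Xi$,
$$
F_\tau=-\sum_{\sigma_1\sigma_2\sigma_3=\tau}\Phi_{\sigma_1}\Phi_{\sigma_2}\Phi_{\sigma_3},
$$
and each $\sigma_i$ has fewer edges than $\mathcal I\tau$. All assertions follow by induction on the number of edges, using the last part of Lemma 2.1 for $\tau\in\mathcal F_-$. $\square$

The same induction applies in the larger structure of [EW24], so nothing is lost by restricting to $\mathcal F$.

### 2.4. Da Prato–Debussche remainder

Decompose $F=F_-+G+\mathcal Q_{>0}F$, where $F_-=\mathcal Q_{<-2s}F$. Set $G_<=\mathcal Q_{<\gamma-2s}G$ and $V=\Phi-\mathcal IF_-$. Then $V$ takes values in $\langle\mathcal U_+\rangle$, $G$ takes values in $\mathcal Q_{\le0}\langle\mathcal F_+\rangle$, and
$$
V=v\mathbf 1+v_{\boldsymbol X}\cdot\boldsymbol X+\mathcal IG_<,\qquad G=-v^3\mathbf 1+G^\circ.
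$$
By Lemmas 2.1 and 2.5, $F_-$ and $\mathcal IF_-$ are constant and fixed by every $\Gamma$. Define
$$
D(x,y):=V(y)-\Gamma_{yx}V(x)=\Phi(y)-\Gamma_{yx}\Phi(x),\qquad U_x:=v-\Pi_xV(x).
$$
From (2.2) and $\Pi_x=\Pi_y\Gamma_{yx}$ we get
$$
U_x(y)=D(x,y)_{\mathbf 1},\qquad U_x-U_y=\Pi_yD(x,y). \tag{2.10}
$$

**Lemma 2.6.** *The function $v$ is continuous. For $x\in S_0$ we have*
$$
\mathscr LU_x=\mathscr Lv-\Pi_xG_<(x)\quad\text{on }(0,1)\times\mathbb R^3. \tag{2.11}
$$
*Moreover, $\mathcal E_r(x):=(\mathscr Lv-\Pi_xG(x))_r(x)$ tends to $0$ as $r\to0$, uniformly over $x$ with $B_r(x)\subset S_0$.*

**Proof.** Identity (2.11) follows from (2.3). As in the proof of (2.2), $(\Pi_xV(x))_r(x)\to v(x)$ locally uniformly. By (2.8), $v$ is therefore continuous and $\mathcal R\Phi=\Pi_x\mathcal IF_-+v$, where the first term does not depend on $x$.

By (2.3) and (2.9), $\mathscr Lv=\mathcal RF-\Pi_xF_-$. Hence
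$$
\mathscr Lv-\Pi_xG(x)=\big(\mathcal RF-\Pi_xF(x)\big)+\Pi_x\mathcal Q_{>0}F(x).
$$
The last claim follows from (2.8), the model bounds for trees of positive homogeneity, and periodicity. $\square$

## 3. Two Estimates for the Fractional Heat Operator

The results of this section concern ordinary functions. The first says that a function which vanishes to order $\gamma$ at the origin, and which almost solves $\mathscr Lu=0$, is small on the unit ball after averaging.

**Lemma 3.1.** *For every $h\in(0,1)$ there is $R=R(h,s,\gamma)\ge4$ with the following property. Let $u$ be continuous on $[-(2R)^{2s},0]\times\mathbb R^3$, with $|u(z)|\le d(0,z)^\gamma$ everywhere and $|\mathscr L(u)_h|\le1/R$ on $B_R$. Then $|(u)_h|\lesssim h^{\gamma-1}$ on $B_1$.*

**Proof.** On $[-R^{2s},0]\times\mathbb R^3$ the function $w=(u)_h$ is smooth and satisfies $|w(z)|\le(h+d(0,z))^\gamma$. Its derivatives up to order two are bounded by $C_h(1+d(0,z))^\gamma$. Since $\gamma<2s$, formula (1.4) gives a bound of the same form for $\mathscr Lw$.

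Let $2\le\rho\le R/2$ and $T=\rho^{2s}$. By (1.5) and these growth bounds, Duhamel's formula applies:
$$
w(t)=p_{t+T}*w(-T)+\int_{-T}^tp_{t-t'}*\mathscr Lw(t')\,dt'=:w_1(t)+w_2(t).
$$

On $B_1$ we have $t+T\in[T/2,T]$. Also $|w(-T,y)|\lesssim(\rho+|y|)^\gamma$. So (1.5) gives $|\nabla^2w_1|\lesssim\rho^{\gamma-2}$ and $|\partial_tw_1|\lesssim\rho^{\gamma-2s}$ on $B_1$. Thus $|w_1-\ell|\lesssim\rho^{\gamma-2s}$ on $B_1$, for an affine function $\ell$ of the space variable.

For $w_2$ we split the convolution at $|y|=R/2$. On $B_1$ this gives
$$
|w_2|\le\frac TR+C_hT^2\int_{|y|>R/2}|y|^{\gamma-3-2s}\,dy\le\frac TR+C'_hT^2R^{\gamma-2s}.
$$

Choosing first $\rho$ and then $R$ large, we obtain $|w-\ell|\le h^\gamma$ on $B_1$. On $B_h$ we have $|w|\le(2h)^\gamma$, and hence $|\ell|\le5h^\gamma$. Since $\ell$ is affine, $|\ell|\lesssim h^{\gamma-1}$ on $B_1$, and the claim follows. $\square$

**Lemma 3.2.** *Let $w$ be smooth on $[0,T]\times\mathbb R^3$ and periodic in space, with any period. If $|\mathscr Lw+w^3|\le b^3$ for some $b>0$, then $|w(x)|\le(2x_0)^{-1/2}+b$.*

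**Proof.** Let $\bar w(t)=(2t)^{-1/2}+b$. If $w$ reaches $\bar w$, there is a first time at which it does so, say at the point $x$. There $\partial_tw\ge\bar w'$ and $(-\Delta)^sw\ge0$. Hence
$$
(\mathscr Lw+w^3)(x)\ge\bar w(x_0)^3-(2x_0)^{-3/2}>b^3,
$$
a contradiction. The same argument applies to $-w$. $\square$

## 4. A Priori Estimates

We first state the induction hypothesis and the induction step.

**Definition 4.1.** We say that $V$ is *$\lambda$-regular on $S_a$* if, for all $x\in S_a$, $r\le\lambda$ and $y\in B_r(x)\cap S_a$,
$$
\|V(x)\|_\lambda\le\lambda^{-s},\qquad\|D(x,y)\|_r\le\lambda^{-s}(r/\lambda)^\gamma.
$$

**Proposition 4.2.** *There are $L\ge2$ and $\varepsilon_0\in(0,1]$, depending only on $s$ and $\gamma$, with the following property. If $\lambda\le1/2$, $M\lambda^\theta\le\varepsilon_0$, and $V$ is $\lambda$-regular on $S_{L\lambda^{2s}}$, then $V$ is $2\lambda$-regular on $S_{L(2\lambda)^{2s}}$.*

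**Rescaling.** To prove the proposition we change units. Let $\Lambda\tau=M^{-\mathfrak l(\tau)}\lambda^{-|\tau|}\tau$, and set
$$
\tilde\Pi_xa=(\Pi_{\lambda x}\Lambda a)(\lambda\,\cdot),\qquad\tilde\Gamma_{xy}=\Lambda^{-1}\Gamma_{\lambda x,\lambda y}\Lambda,
$$
$$
\tilde\Phi(x)=\lambda^s\Lambda^{-1}\Phi(\lambda x),\qquad\tilde F(x)=\lambda^{3s}\Lambda^{-1}F(\lambda x).
$$
The map $\Lambda$ is multiplicative and satisfies $\Lambda\mathcal I=\lambda^{-2s}\mathcal I\Lambda$, while $\mathscr L$ is homogeneous of degree $2s$. Therefore (2.1)–(2.3), the equations (2.9) and Section 2.4 carry over to the new objects. The only change in the equations is that
$$
\tilde F=\varepsilon\Xi-\tilde\Phi^3,\qquad\varepsilon:=M\lambda^{3s+|\Xi|}=M\lambda^\theta.
$$
Moreover, $\|\Lambda a\|_{\lambda r}=\sum_\tau|a_\tau|r^{|\tau|}$. So Lemma 2.3 holds for the new model and all $r\le2$, with $M$ replaced by $1$ in the norm.

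In Lemmas 4.3–4.6 and in the proof of Proposition 4.2 we use these units and drop the tildes. Thus $M=1$, $S_a=(a,\lambda^{-2s}]\times\mathbb R^3$, and the period is $1/\lambda$. We assume $\varepsilon\le1$ and the rescaled hypothesis
$$
\|V(x)\|_1\le1,\qquad\|D(x,y)\|_r\le r^\gamma\qquad\text{for }x\in S_L,\ r\le1,\ y\in B_r(x)\cap S_L. \tag{H}
$$
Implicit constants do not depend on $L$, $\lambda$ or $\varepsilon$. The four lemmas are proved in Section 4.3.

### 4.1. Estimates at small scales

The first two lemmas control the right-hand side of the equation.

**Lemma 4.3.** *For $x\in S_L$, $r\le1$ and $y\in B_r(x)\cap S_L$,*
$$
\|V(x)^\circ\|_1+\|G(x)^\circ\|_1\lesssim\varepsilon, \tag{4.1}
$$
$$
\|G(y)-\Gamma_{yx}G(x)\|_r\lesssim r^\eta, \tag{4.2}
$$
$$
\|G(y)-\Gamma_{yx}G_<(x)\|_r\lesssim1+\varepsilon r^{\gamma-2s}. \tag{4.3}
$$

**Lemma 4.4.** *If $r\le1$ and $B_r(x)\subset S_L$, then $|\mathcal E_r(x)|\lesssim r^\eta$.*

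Together with Lemma 3.1, they improve the second bound in (H) at short distances.

**Lemma 4.5.** *There are $r_1,\varepsilon_1\in(0,1)$, depending only on $s$ and $\gamma$, such that for $\varepsilon\le\varepsilon_1$,*
$$
\|D(x,y)\|_r\le r^\gamma/8\qquad\text{for }x\in S_{L+2},\ r\le r_1,\ y\in B_r(x).
$$

### 4.2. Estimates at large scales

The damping improves the first bound in (H).

**Lemma 4.6.** *For every $\delta>0$ there are $L\ge2$ and $\varepsilon_2>0$, depending only on $\delta$, $s$ and $\gamma$, such that (H) and $\varepsilon\le\varepsilon_2$ imply $\|V(x)\|_1\le\delta$ on $S_{2L}$.*

**Proof of Proposition 4.2.** Since $2^{2s}\ge2$, $s<1$ and $s+\gamma<3$, it suffices to show that
$$
\|V(x)\|_2\le\tfrac12,\qquad\|D(x,y)\|_r\le r^\gamma/8\qquad\text{for }x\in S_{2L},\ r\le2,\ y\in B_r(x)\cap S_{2L}.
$$
For $r\le r_1$, the second bound is Lemma 4.5. Lemma 4.6 gives $\|V\|_2\le4\delta$ on $S_{2L}$. By (2.5), this implies $\|D(x,y)\|_r\le C\delta$ for all $r\le2$, with $C=C(s,\gamma)$.

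Choose $\delta\le1/8$ with $C\delta\le r_1^\gamma/8$. Take the corresponding $L$, and let $\varepsilon_0=\min\{\varepsilon_1,\varepsilon_2\}$. Then both bounds hold. $\square$

**Proof of Theorem 1.1.** We return to the original units. By $\Phi\in\mathcal D^\gamma$, periodicity and (2.5), there is a finite constant $C_\Phi$ such that
$$
\|V(x)\|_r\le C_\Phi,\qquad\|D(x,y)\|_r\le C_\Phi r^\gamma\qquad\text{for }x\in S_0,\ r\le1,\ y\in B_r(x)\cap S_0.
$$
Hence $V$ is $\lambda'$-regular on $S_0$ for every sufficiently small $\lambda'$.

Given $t\in(0,1)$, set
$$
\lambda=\min\{L^{-1/(2s)}t,\ (\varepsilon_0/M)^{1/\theta}\}.
$$
Start at the scale $2^{-n}\lambda$ with $n$ large, and apply Proposition 4.2 $n$ times. We find that $V$ is $\lambda$-regular on $S_{L\lambda^{2s}}\supset S_{t^{2s}}$. On this set,
$$
|v|\le\|V\|_\lambda\le\lambda^{-s}\lesssim\max\{t^{-s},M^{s/\theta}\},
$$
which is (2.4). $\square$

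### 4.3. Proofs of the lemmas

**Proof of Lemma 4.3.** By (H), $v$ and the components of $v_{\boldsymbol X}$ are bounded by $1$ on $S_L$. Every non-polynomial tree contains a noise, so Lemma 2.5 gives (4.1). It also gives $\|\Phi\|_1+\|F\|_1\lesssim1$ on $S_L$.

Write $a=\Phi(y)$ and $b=\Gamma_{yx}\Phi(x)$. Then $a-b=D(x,y)$, and $\|a\|_r+\|b\|_r\lesssim r^\alpha$ by (2.5). Since $\Gamma_{yx}$ is multiplicative,
$$
\|F(y)-\Gamma_{yx}F(x)\|_r=\|(a-b)(a^2+ab+b^2)\|_r\lesssim r^{\gamma+2\alpha}\le r^\eta.
$$
The part $F_-$ cancels in this difference, and $\|\mathcal Q_{>0}F\|_r\lesssim r^\eta$. Using (2.5) once more, we obtain (4.2).

Finally, $G-G_<$ is the sum of $-v^3\mathbf 1$ and of non-polynomial trees of homogeneity at least $\gamma-2s$. By (4.1), $\|G(x)-G_<(x)\|_r\lesssim1+\varepsilon r^{\gamma-2s}$. Now (4.3) follows from (4.2) and (2.5). $\square$

**Proof of Lemma 4.4.** By (1.3),
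$$
\mathcal E_r(x)=\int\Big[\mathcal E_{r/2}(y)+\big(\Pi_y(G(y)-\Gamma_{yx}G(x))\big)_{r/2}(y)\Big]\,\omega_x^r(y)\,dy.
$$
Here $y\in B_{r/2}(x)$, so $B_{r/2}(y)\subset B_r(x)\subset S_L$. By Lemma 2.1, (2.7) and (4.2), the second term in the bracket is $O(r^\eta)$.

Thus $m(r):=\sup\{|\mathcal E_r(x)|:B_r(x)\subset S_L\}$ satisfies $m(r)\le m(r/2)+Cr^\eta$. By Lemma 2.6, $m(2^{-n}r)\to0$. Summing the geometric series gives the claim. $\square$

**Proof of Lemma 4.5.** There is a constant $A=A(s,\gamma)\ge1$ such that
$$
|U_x(z)|\le A\,d(x,z)^\gamma\qquad\text{for }x,z\in S_L,\ z_0\le x_0. \tag{4.4}
$$
For $d(x,z)\le1$ this follows from (2.10) and (H). For $d(x,z)>1$ it follows from $|v|\le1$ and (2.6) with $r=1$.

We write $E(x,y)=G(y)-\Gamma_{yx}G_<(x)$. By Lemma 2.1, $E(x,y)\in\mathcal Q_{\le0}\langle\mathcal F_+\rangle$.

*Step 1. (Smallness of $U_x$.)* Fix $h\in(0,1)$ and let $R$ be given by Lemma 3.1. Let $x\in S_{L+1}$ and $r\le1/(2R)$. By (4.4), the function
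$$
u(z):=A^{-1}r^{-\gamma}U_x(x+rz)
$$
satisfies the growth assumption of that lemma. By (2.11),
$$
\mathscr LU_x=(\mathscr Lv-\Pi_yG(y))+\Pi_yE(x,y).
$$
For $y\in B_{Rr}(x)$, Lemma 4.4, (2.7) and (4.3) therefore give
$$
|(\mathscr LU_x)_{hr}(y)|\lesssim1+\|E(x,y)\|_{hr}\le1+(R/h)^2\|E(x,y)\|_{Rr}\lesssim(R/h)^2(1+\varepsilon r^{\gamma-2s}).
$$
In the middle inequality we used that all homogeneities in $E$ exceed $-2$. In terms of $u$, this reads
$$
|\mathscr L(u)_h|\lesssim(R/h)^2(r^{2s-\gamma}+\varepsilon)\quad\text{on }B_R.
$$
Hence there is $c(h)\in(0,1/(2R)]$ such that Lemma 3.1 applies whenever $r,\varepsilon\le c(h)$. It yields $|(U_x)_{hr}|\lesssim h^{\gamma-1}r^\gamma$ on $B_r(x)$.

To remove the average, let $y\in B_r(x)$, $z\in B_{hr}(y)$ and $D=D(x,y)$. By (2.10),
$$
U_x(z)-U_x(y)=U_y(z)+\big(\Pi_y(D-D_{\mathbf 1}\mathbf 1)\big)(z).
$$
All homogeneities in $D-D_{\mathbf 1}\mathbf 1$ are at least $\eta$. By (4.4), (2.6) and (H), the right-hand side is therefore bounded by a constant times $(hr)^\gamma+h^\eta\|D\|_r\lesssim h^\eta r^\gamma$. Since $\eta\le\gamma-1$, we conclude that
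$$
|U_x|\lesssim h^\eta r^\gamma\quad\text{on }B_r(x),\qquad\text{for }x\in S_{L+1}\text{ and }r,\varepsilon\le c(h). \tag{4.5}
$$

*Step 2. (Smallness of $D$.)* Let $x\in S_{L+2}$, $2r\le c(h)$, $\varepsilon\le c(h)$, $y\in B_r(x)$ and $D=D(x,y)$. Since $V^\circ=\mathcal IG_<$, (2.1) gives $D^\circ=\mathcal I\mathcal Q_{<\gamma-2s}E(x,y)$. By (4.3),
$$
\|D^\circ\|_r\lesssim r^{2s}+\varepsilon r^\gamma.
$$
The polynomial part of $D$ satisfies $\Pi_y(D-D^\circ)=U_x-U_y-\Pi_yD^\circ$. On $B_r(y)\subset B_{2r}(x)$, the right-hand side is bounded by a constant times $h^\eta r^\gamma+\|D^\circ\|_r$, by (4.5) and (2.6). Evaluating at $y$ and at $y+re_j$ gives the same bound for $|D_{\mathbf 1}|$ and $r|D_{\boldsymbol X_j}|$. Altogether,
$$
\|D\|_r\lesssim(h^\eta+r^{2s-\gamma}+\varepsilon)\,r^\gamma.
$$
We conclude by choosing first $h$ small, and then $r_1$ and $\varepsilon_1$ small. $\square$

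**Proof of Lemma 4.6.** Let $r\le1/2$ and $x_0\ge L+1$, so that $B_r(x)\subset S_L$. We have
$$
v(z)-v(x)=U_x(z)+v_{\boldsymbol X}(x)\cdot(z-x)_{1:3}+(\Pi_xV(x)^\circ)(z). \tag{4.6}
$$
By (2.10), (H) and (2.6), this is $O(r^\eta)$ for $z\in B_r(x)$. Hence $|(v)_r(x)-v(x)|\lesssim r^\eta$.

By (2.7) and (4.1), $(\Pi_xG(x))_r(x)=-v(x)^3+O(\varepsilon r^{-2})$. Together with Lemma 4.4 and $|v|\le1$, this gives
$$
|\mathscr L(v)_r+(v)_r^3|\lesssim r^\eta+\varepsilon r^{-2}\qquad\text{for }x_0\ge L+1.
$$
We apply Lemma 3.2 from time $L+1$ and obtain
$$
|v|\lesssim L^{-1/2}+(r^\eta+\varepsilon r^{-2})^{1/3}\qquad\text{on }S_{2L}.
$$
Given $\mu\in(0,1)$, choose $L$ large, then $r$ small, and then $\varepsilon_2\le\mu$ small, so that $|v|\le\mu$ on $S_{2L}$ whenever $\varepsilon\le\varepsilon_2$.

Now take $x\in S_{2L}$ and $z=x+\rho e_j$ in (4.6), with $\rho=\mu^{1/\gamma}$. By (H), (2.6) and (4.1),
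$$
\rho\,|v_{\boldsymbol X_j}(x)|\lesssim\mu+\rho^\gamma+\varepsilon\lesssim\mu.
$$
With (4.1), this gives $\|V(x)\|_1\lesssim\mu^{1-1/\gamma}$. Since $\gamma>1$, the claim follows by taking $\mu$ small. $\square$

**Remark 4.7** (The exponent). Take $s=4/5$ and $\gamma=29/20$. Let $\tau_*$ be a tree with $23$ noises in which every inner node has three branches. Then $|\tau_*|=-1/10-23\kappa$, so for small $\kappa$ we have $\tau_*\in\mathcal V_{0,2s}$ and $\mathcal I\tau_*\notin\mathcal U$.

Let $\Pi_x\tau_*$ be a constant $c$, let $\Pi_x$ vanish on all other non-polynomial trees, and take all $c_k(\tau)=0$ in (2.1). This defines a periodic weakly admissible model. Its only non-zero seminorm in (1.2) is $[\Pi;\tau_*]_K\lesssim|c|$.

The polynomial $P_{\tau_*}$ is a non-zero integer. The constant modelled distribution with $v_{\boldsymbol X}=0$ and $v^3=P_{\tau_*}c$ solves (2.9). Letting $|c|\to\infty$, we see that (1.2) requires an exponent of at least $1/3$ at $\tau_*$. As $\kappa\to0$, $q(\tau_*)$ tends to $8/23>1/3$, whereas the exponent with $4-3s$ in place of $4s-3$ tends to $1/23$.

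## References

[CG25] I. Chevyrev and M. Gubinelli. Large field problem in coercive singular PDEs. arXiv:2510.20716, 2025.

[CMW23] A. Chandra, A. Moinat and H. Weber. A priori bounds for the $\Phi^4$ equation in the full sub-critical regime. *Arch. Ration. Mech. Anal.* 247, 2023.

[CZ16] Z.-Q. Chen and X. Zhang. Heat kernels and analyticity of non-symmetric jump diffusion semigroups. *Probab. Theory Related Fields* 165, 2016.

[DGR23] P. Duch, M. Gubinelli and P. Rinaldi. Parabolic stochastic quantisation of the fractional $\Phi^4_3$ model in the full subcritical regime. arXiv:2303.18112, 2023.

[EW24] S. Esquivel and H. Weber. A priori bounds for the dynamic fractional $\Phi^4$ model on $\mathbb T^3$ in the full subcritical regime. arXiv:2411.16536, 2024.

[Hai14] M. Hairer. A theory of regularity structures. *Invent. Math.* 198, 2014.

[MW17] J.-C. Mourrat and H. Weber. The dynamic $\Phi^4_3$ model comes down from infinity. *Comm. Math. Phys.* 356, 2017.

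[MW20] A. Moinat and H. Weber. Space-time localisation for the dynamic $\Phi^4_3$ model. *Comm. Pure Appl. Math.* 73, 2020.

[OW19] F. Otto and H. Weber. Quasilinear SPDEs via rough paths. *Arch. Ration. Mech. Anal.* 232, 2019.

[Sim97] L. Simon. Schauder estimates by scaling. *Calc. Var. Partial Differential Equations* 5, 1997.

[SS24] J. Sauer and S. A. Smith. Schauder estimates for germs by scaling. arXiv:2412.01486, 2024.
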